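\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Dynamical Stabilization of Vortex Sheets in Anisotropically Compressed Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a vortex lattice survives a rotating anisotropic strain. In the lowest band of a rotating elliptical trap, the interacting condensate has an exact solution that cycles between a lattice and sheets. If the strain turns rapidly relative to the lattice, as for an $m=-2$ mode, we prove that the cycle is linearly stable for all times and wavelengths, at any strain amplitude, although the same sheets are unstable when held fixed. At weak coupling the stabilization extends to the nonlinear, unprojected Gross-Pitaevskii equation. If the strain turns slowly, as for an $m=+2$ mode, even a weak strain destabilizes the lattice. For weak strain the threshold between the two regimes is the top of the Tkachenko band.
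\end{abstract}

\maketitle

Vortex lattices in a Bose-Einstein condensate respond very differently to the two quadrupolar surface modes. Engels \emph{et al.}~\cite{Engels} found that an $m_z=-2$ mode presses the lattice into sheets six times per rotation, and that the lattice re-forms over several cycles. The apparently gentler $m_z=+2$ mode destroys its order. Mueller and Ho~\cite{MH} explained the sheets by interaction-free evolution, and Cozzini and Stringari~\cite{CS} by vortices that follow the hydrodynamic flow. Both describe a perfect lattice and leave its stability open.

Work on stability has concentrated on static states. For the unstrained lattice in the lowest Landau level, it has produced the Tkachenko spectrum~\cite{Tk2}, the Hessian~\cite{Nier,Cheng}, linear stability on strips~\cite{GST} and, using a recent Fourier certificate~\cite{OAI}, global minimality~\cite{DS,Cheng}. An isolated stripe of condensate, by contrast, is unstable~\cite{stripe}. In this Letter we treat the stability of the interacting, periodically strained lattice. We show that fast rotation of the strain stabilizes it at every amplitude, and we locate the threshold for weak strain.

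\textbf{Theoretical technique}
We consider an extended two-dimensional condensate of mean density $n$ and coupling $g>0$, in an elliptical trap rotating at frequency $\Omega$. In the trap frame, with $\hbar$ and the mass set to one,
\begin{gather}
i\partial_t\psi=(H_0+g|\psi|^2)\psi,\label{GP}\\
H_0=\tfrac12(-\nabla^2+\omega_x^2x^2+\omega_y^2y^2)-\Omega L_z.\nonumber
\end{gather}
For $\Omega>0$ outside the interval between $\omega_x$ and $\omega_y$, $H_0$ separates into two oscillators~\cite{aniso}:
\begin{gather*}
H_0=\tfrac{\nu}{2}(X^2+Y^2)+\tfrac{\nu'}{2}(X'^2+Y'^2),\\
x=aX+a'X',\qquad y=-bY+b'Y'.
\end{gather*}
Here $[X,Y]=[X',Y']=i$ and $|\nu|<\nu'$. States without primed quanta form the lowest band. In this band the fluid circulates at frequency $\nu$ on ellipses of aspect ratio $\lambda=a/b\ge1$. Thus $\nu$ is the rotation rate of the lattice relative to the strain.

The relations $[x,y]=0$ and $[x,\dot x]=[y,\dot y]=i$ give $S\equiv a^2/a'^2=b'^2/b^2$ and
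\begin{equation}
\lambda^2=\frac{\nu+\nu'S}{\nu+\nu'/S}.
\end{equation}
We call $S\geq1$ the strain. For a nearly round trap of frequency $\omega$, the two surface modes are limits of this family. A slowly rotating deformation drives the $m_z=-2$ mode, with $\nu\simeq\nu'\simeq\omega$ and $S\simeq\lambda^2$. A deformation rotating at $\Omega\simeq\omega$ drives the $m_z=+2$ mode, with $|\nu|\ll\omega$ and $S\simeq\lambda$.

Except in Result 2, we project Eq.~(\ref{GP}) onto the lowest band. This is the usual weak-coupling approximation, and Result 2 justifies it in the fast regime. Let $D(p)=e^{i\sqrt2(p_1X+p_2Y)}$, so that $D(p)D(p')=D(p+p')e^{-ip\wedge p'}$, where $p\wedge p'=p_1p_2'-p_2p_1'$. The projection of $e^{i\mathbf q\cdot\mathbf r}$ is $\sqrt{f(p)}\,D(p)$, with $\sqrt2\,p=(aq_x,-bq_y)$ and
\begin{equation}
f(p)=\exp(-p_1^2/S-Sp_2^2).
\end{equation}
In the interaction picture $f$ becomes $f_\theta$, its rotation through $\theta=\nu t$.

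Let $\Lambda$ be the hexagonal lattice of cell area $\pi$,
\[
K=\sqrt\gamma\,\big(j+\tfrac m2,\tfrac{\sqrt3}{2}m\big),\qquad \gamma=2\pi/\sqrt3,
\]
with integers $j,m$. On a supercell of $L\times L$ vortices, carried along by the flow, the lowest band has dimension $L^2$. The motion is generated by the energy per atom
\begin{equation}
E_\theta=\frac{gn}{2}\sum_{p\in\Lambda/L}f_\theta(p)\,|\langle D(p)\rangle|^2.\label{E}
\end{equation}

The vortex lattice $|0\rangle$ is the state with $D(K)|0\rangle=\eta_K|0\rangle$ for $K\in\Lambda$, where $\eta_K=1$ on $2\Lambda$ and $\eta_K=-1$ otherwise. Since $\langle0|D(p)|0\rangle=0$ for $p\notin\Lambda$, this state only acquires a phase, at the rate $gn\beta$ with $\beta=\sum_Kf_\theta(K)$. It is therefore an exact solution for every $g$, $S$ and $\nu$. We call it the cycle.

The Fourier components of its density are $n\eta_K\sqrt{f_\theta(K)}$, as for the interaction-free lattice of Ref.~\cite{MH}. Sheets form at $\theta=0$ modulo $\pi/3$, when a lattice vector lies along the minor axis. Averaging along that axis leaves the terms with $m=0$, so that
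\begin{equation}
\frac{n_{\rm trough}}{n_{\rm crest}}=\frac{\vartheta_4(e^{-\gamma/2S})}{\vartheta_3(e^{-\gamma/2S})}
=\frac{\vartheta_2(e^{-\sqrt3\pi S})}{\vartheta_3(e^{-\sqrt3\pi S})}.
\end{equation}
Here $\vartheta_i(q)$ are the Jacobi theta constants of nome $q$. The ratio is at most $2e^{-\sqrt3\pi S/4}$, which is below $1\%$ for an $m_z=-2$ mode with $\lambda=2$.

To perturb the cycle, add $\sum_ku_kD(k)|0\rangle$, with $k\ne0$ in the Wigner-Seitz cell of $\Lambda$. Write $\xi=K\wedge k$ and $\kappa=|k|/\sqrt\gamma\le1/\sqrt3$. To the order needed, the normalized state has
\begin{align*}
\langle D(K+k)\rangle&=\eta_K\big(u_k^*e^{-i\xi}+u_{-k}e^{i\xi}\big),\\
\langle D(K)\rangle&=\eta_K\Big[1+\sum_k|u_k|^2(e^{-2i\xi}-1)\Big].
\end{align*}
The second-order part of Eq.~(\ref{E}) is then
\begin{equation}
\frac{gn}{2}\sum_k\big[A(|u_k|^2+|u_{-k}|^2)+2\,{\rm Re}(Bu_ku_{-k})\big],\label{E2}
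\end{equation}
where
\begin{align*}
A&=\sum_K\big[f_\theta(K+k)+f_\theta(K)(\cos2\xi-1)\big],\\
B&=\sum_Kf_\theta(K+k)\,e^{2i\xi}.
\end{align*}
Put $P=A+{\rm Re}B$, $Q=A-{\rm Re}B$ and $R={\rm Im}B$. Pairing $K$ with $-K$ in
\begin{equation}
Q=2\sum_K[f_\theta(K+k)-f_\theta(K)]\sin^2\xi\label{Q}
\end{equation}
and in $R$ shows that $Q=O(\kappa^4)$ and $R=O(\kappa^2)$.

We use the variables $\zeta_1=u_k+u_{-k}^*$ and $\zeta_2=-i\kappa^2(u_k-u_{-k}^*)$. At long wavelengths they measure the density modulation and the lattice strain of the perturbation. They obey
\begin{equation}
\dot\zeta=gn\kappa^2J\mathcal H\zeta,\quad
\mathcal H=\begin{pmatrix}P&-R/\kappa^2\\-R/\kappa^2&Q/\kappa^4\end{pmatrix},\label{lin}
\end{equation}
with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The matrix $\mathcal H$ is $\pi$-periodic in $\theta$ and bounded uniformly in $k$. We call the cycle \emph{stable} if $|\zeta(t)|\le C|\zeta(0)|$ with one constant $C$ for all $t$ and all $k\neq0$.

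\textbf{Lattice dynamics under the fast strain of an $m_z=-2$ mode}
We first show that the sheets are unstable if frozen in place, for every $S\ge2$. (The $40\%$ ellipticity of Ref.~\cite{Engels} corresponds to $S=7/3$.) Set $\theta=0$ and take a small $k$ along the second axis. Then $R=0$ by reflection symmetry, $P\to2\beta>0$, and Eq.~(\ref{Q}) gives
\begin{gather*}
\frac{Q}{|k|^4}\to\gamma S\sum_m(3\gamma Sm^2-2)\,e^{-3\gamma Sm^2/4}\sigma_m,\\
\sigma_m=\sum_j(j+\tfrac m2)^2e^{-\gamma(j+m/2)^2/S}.
\end{gather*}
The sum $\sigma_m$ depends only on the parity of $m$. Termwise comparison gives $\sigma_1\le(\frac94+\frac14e^{3\gamma/4S})\sigma_0<3.25\,\sigma_0$. Also, $\sum_{m\ne0}(3\gamma Sm^2-2)e^{-3\gamma Sm^2/4}<0.18$ for $S\ge2$. The term $-2\sigma_0$ therefore dominates, and
\begin{equation}
\det\mathcal H<0\qquad(\theta=0,\ S\ge2).\label{frozen}
\end{equation}
This mode grows at a rate proportional to $gn$. Rapid rotation removes this instability and every other one.

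\emph{Result 1. For every $S\ge1$ there is a finite $\nu_c(S)$ such that the cycle is stable whenever $|\nu|>\nu_c(S)\,gn$.}

The reason is that the average of $f_\theta$ is a positive mixture of isotropic Gaussians:
\begin{equation}
\bar f(p)=\frac1\pi\int_0^\pi e^{-\alpha(\theta)p^2}d\theta,\quad
\alpha=\frac{\cos^2\theta}{S}+S\sin^2\theta.\label{mix}
\end{equation}
We will show that each of these stiffens the hexagonal lattice. When $f_\theta$ is replaced by $e^{-\alpha p^2}$, the quantity $\frac12[A-{\rm Re}(e^{-2i\phi}B)]$ becomes
\[
\mathcal D_\alpha=\sum_K\big[e^{-\alpha|K+k|^2}\sin^2(\xi-\phi)-e^{-\alpha K^2}\sin^2\xi\big].
\]
We claim that, for all $k$ in the cell and all $\phi$,
\begin{equation}
\mathcal D_\alpha\ge2e^{-\alpha\gamma}\kappa^4\qquad(\alpha\ge1).\label{key}
\end{equation}
Positivity at $\alpha=1$ is the known static case. The weak bound $\mathcal D_\alpha\geq0$ could also be drawn from the certificate of Ref.~\cite{OAI}. The following four steps prove Eq.~(\ref{key}) directly.

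(i) \emph{Outer shells.} For $w_\pm>0$, minimization over $\phi$ gives
\[
w_+\sin^2(\xi-\phi)+w_-\sin^2(\xi+\phi)\ge\frac{w_+w_-\sin^22\xi}{w_++w_-}.
\]
For the weights $w_\pm=e^{-\alpha|k\pm K|^2}$ of a pair $\pm K$, the right side is $2e^{-\alpha K^2}\sin^2\xi$ times
\[
\frac{e^{-\alpha k^2}\cos^2\xi}{\cosh(2\alpha K\!\cdot\!k)}\ge1-\alpha k^2-\xi^2-2\alpha^2(K\!\cdot\!k)^2.
\]
We bound $\sin^2\xi$ by $\xi^2$ and sum using sixfold symmetry. The shells with $K^2\ge3\gamma$ then lower $e^{\alpha\gamma}\mathcal D_\alpha$ by at most
\[
\gamma^2\kappa^4\sum_{K^2\ge3\gamma}e^{-\alpha(K^2-\gamma)}\Big[\frac{\alpha K^2}{2}+\Big(\frac38+\frac{\alpha^2}{4}\Big)K^4\Big].
\]
Every term decreases with $\alpha\ge1$. At $\alpha=1$ the shells $K^2=3\gamma$ and $4\gamma$ contribute $0.337$ and $0.016$ to the sum, and the rest less than $10^{-5}$. Since $\gamma^2<13.2$, the loss is below $5\kappa^4$.

(ii) \emph{Reduction to $\alpha=1$.} The origin and its six neighbors contribute $\Phi(\alpha)-T$ to $e^{\alpha\gamma}\mathcal D_\alpha$, where $T=\sum_{K^2=\gamma}\sin^2\xi$ and
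\[
\Phi(\alpha)=\sum_{K^2\le\gamma}e^{\alpha(\gamma-|K+k|^2)}\sin^2(\xi-\phi).
\]
The function $\Phi$ is convex, and $\Phi(0)=T+(7-2T)\sin^2\phi$. It is enough to prove
\begin{equation}
\Phi(1)\ge T+7\sin^2\phi+7\kappa^4.\label{seven}
\end{equation}
Indeed, this implies $\Phi(1)\ge\Phi(0)$, hence $\Phi(\alpha)\ge\Phi(1)\geq T+7\kappa^4$ for $\alpha\ge1$. Step (i) then gives Eq.~(\ref{key}).

(iii) \emph{The worst direction.} Let $\chi$ be the angle between $k$ and a shortest lattice vector. Put $v=2\gamma\kappa\le4\pi/3$ and $\mu=e^\gamma-7e^{k^2}$. Since $e^{k^2}<3.36$, we have $\mu>14$. Minimization over $\phi$ gives
\begin{gather*}
e^{k^2}\big[\Phi(1)-7\sin^2\phi-T\big]\ge Z(\chi),\\
Z=\tfrac12(U-|V|)-e^{k^2}T,
\end{gather*}
where $U=\mu+\sum e^{-2K\cdot k}$ and $V=\mu+\sum e^{-2K\cdot k+2i\xi}$, with sums over the six neighbors. For a suitable orientation of $\chi$, the Fourier series are, in terms of Bessel functions,
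\begin{align*}
U&=\mu+6\sum_{l\in\mathbb Z}I_{6l}(v)e^{6il\chi},\qquad V=\sum_{l\ge0}c_le^{6il\chi},\\
T&=3-3\sum_{l\in\mathbb Z}J_{6l}(v)e^{6il\chi}.
\end{align*}
Here $c_0=\mu+6$, and $c_l=6v^{6l}/(6l)!$ for $l\ge1$.

Let $\delta=1-\cos6\chi$. All $c_l$ are positive, so $V(0)^2-|V(\chi)|^2\ge2c_0c_1\delta$, and hence $V(0)-|V(\chi)|\ge c_0c_1\delta/V(0)$. Using $1-\cos6l\chi\le l^2\delta$ in $U$ and $T$, we obtain
\[
Z(\chi)-Z(0)\ge\delta\Big[\frac{c_0c_1}{2V(0)}-6\sum_{l\ge1}l^2\big(I_{6l}+e^{k^2}|J_{6l}|\big)\Big].
\]
As $c_0>20$ and $\sum_{l\ge1}c_l<46$, the first term in brackets exceeds $0.15\,c_1$. For $r\ge6$ we have $|J_r|\le(v/2)^r/r!$ and $I_r\le e^{v^2/28}(v/2)^r/r!$, with $e^{v^2/28}<1.9$. Moreover, $\sum_{l\ge1}l^2(v/2)^{6l}/(6l)!<1.01\,c_1/384$. The second term is therefore below $0.09\,c_1$, and $Z(\chi)\ge Z(0)$.

(iv) \emph{Evaluation at $\chi=0$.} Here $V>0$, and
\[
e^{-k^2}Z(0)=4\sin^2(\pi\kappa)\big[e^{-\gamma\kappa^2}\cosh(\gamma\kappa)-1\big].
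\]
Both $\sin(\pi\kappa)/\kappa$ and $\kappa^{-2}\ln\cosh(\gamma\kappa)$ decrease on $0<\kappa\le1/\sqrt3$. Their endpoint values give $\sin^2(\pi\kappa)\ge2.826\,\kappa^2$ and $\ln\cosh(\gamma\kappa)-\gamma\kappa^2\ge0.621\,\kappa^2$. Thus $e^{-k^2}Z(0)\ge7\kappa^4$, which proves Eqs.~(\ref{seven}) and (\ref{key}).

The range $\alpha<1$ follows by Poisson summation. The lattice $\Lambda$ is self-dual for the transform $\hat f(p)=\pi^{-1}\int f(p')e^{2ip'\wedge p}d^2p'$. Replacing $f$ by $\hat f$ exchanges $\sum f(K+k)$ with $\sum f(K)\cos2\xi$, and leaves $\sum f(K)$ and $B$ unchanged. Hence $\mathcal D_\alpha=\alpha^{-1}\mathcal D_{1/\alpha}$. With Eq.~(\ref{mix}), the $\theta$-averages satisfy
\begin{equation}
\bar A-|\bar B|\ge4e^{-\gamma S}\kappa^4.\label{gap}
\end{equation}

Now $\bar A$ is continuous, positive for $k\ne0$, and equal to $\bar\beta>0$ at $k=0$. So $\det\bar{\mathcal H}=(\bar A^2-|\bar B|^2)/\kappa^4$ has a positive lower bound. The entries of $\bar{\mathcal H}$ are bounded and $\bar P>0$, so $\bar{\mathcal H}$ is positive definite uniformly in $k$.

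We finish with the central-zone argument of Krein~\cite{YS}. Set $\epsilon=\pi gn\kappa^2/|\nu|$. Over one period, Eq.~(\ref{lin}) generates the real symplectic matrix $1+\epsilon J\bar{\mathcal H}+O(\epsilon^2)$, uniformly in $k$. For small $\epsilon$ this equals $\exp(\epsilon J\mathcal H_F)$, with $\mathcal H_F=\bar{\mathcal H}+O(\epsilon)$ real and symmetric. The uniformly positive form $\zeta^\dagger\mathcal H_F\zeta$ is then exactly conserved from period to period. Within a period, $|\zeta|$ changes by a factor $e^{O(\epsilon)}$. Since $\kappa^2\le1/3$, Result 1 follows.

At weak coupling the stabilization also survives the nonlinear terms and the higher bands. We measure distances in the normalized $L^2$ norm on the supercell, modulo a global phase.

\emph{Result 2. Fix $L$ and a trap with irrational $\nu'/\nu$ and any $S$. For each $d>0$ there is a $d_0>0$ with the following property. Given any $\tau_0$, if $gn$ is small enough, every solution of the full Eq.~(\ref{GP}) that starts in the lowest band within $d_0$ of the cycle stays within $d$ of it for $|t|\le\tau_0/gn$.}

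The point is that $d_0$ does not depend on $\tau_0$. A frozen sheet would amplify a perturbation exponentially in $\tau_0$.

By Eqs.~(\ref{E2}) and (\ref{gap}), $|0\rangle$ is a nondegenerate local minimum, modulo phase, of the averaged energy $\bar E$ on the unit sphere of $\mathbb C^{L^2}$. The averaged flow conserves $\bar E$. We can thus choose $d_0$ so that this flow stays within $d/2$ of $|0\rangle$ for all time.

In the interaction picture of both oscillators, Eq.~(\ref{GP}) reads $i\partial_t\Psi=gnF(\nu t,\nu't,\Psi)$. We work in the domain of the number operator $N'$ of primed quanta. This operator is a magnetic Laplacian on the supercell, so its domain is a Sobolev space $H^2$. There $F$ is continuous in both angles and, uniformly in them, locally Lipschitz in $\Psi$. Its average $\bar F$ over the two angles commutes with $e^{i\varphi N'}$ for every $\varphi$. Hence $\bar F$ preserves the lowest band, where it generates the flow of $\bar E$.

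Let $\bar\Psi(\tau)$, with $\tau=gnt$, be that flow from the given initial state. The two angles equidistribute because $\nu'/\nu$ is irrational. Therefore $\int_0^\tau(F-\bar F)(\bar\Psi)\,d\tau'\to0$ as $gn\to0$, uniformly for $|\tau|\le\tau_0$. As in standard averaging theory~\cite{SVM}, Gronwall's inequality gives $\Psi-\bar\Psi\to0$ uniformly on this interval, which proves Result 2.

\textbf{Lattice dynamics under the slow strain of an $m_z=+2$ mode}
A slowly rotating strain can resonate with the lattice vibrations. At $S=1$ these have the Tkachenko frequencies $\omega_T(k)=gn\sqrt{A^2-|B|^2}$, which are positive for $k\neq0$ by Eq.~(\ref{key}). Let $\omega_{\max}$ be their maximum. Poisson summation gives $A=2\sum_Ke^{-K^2}\cos2\xi-\beta\le\beta$. At the zone corner $B=0$ and $A=0.681$. Hence
\[
0.68\,gn<\omega_{\max}<1.16\,gn.
\]

\emph{Result 3. If $|\nu|>\omega_{\max}$, the cycle is stable for all $S$ close enough to $1$. If $0<|\nu|<\omega_{\max}$, it is exponentially unstable for all $S>1$ close enough to $1$, with a rate of order $\ln S$. The second statement may exclude isolated values of $\nu$, which can accumulate only at zero.}

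Suppose first that $|\nu|>\omega_{\max}$. The proof of Result 1 needs only small $\epsilon$. It therefore covers all $\kappa$ below some $\kappa_0$, uniformly for $S\le2$. For $\kappa\ge\kappa_0$ and $S=1$, the period map has trace $2\cos(\pi\omega_T/|\nu|)$, strictly between $-2$ and $2$. By compactness this remains true, uniformly in $k$, for $S$ near $1$.

For the converse we expand in $s=\ln S$. To first order, $f_\theta$ contains only the harmonics $e^{\pm2i\theta}$. The normal-mode amplitude $z$ of a real solution of Eq.~(\ref{lin}) then obeys
\[
i\dot z=\omega_Tz+s\big[r(\theta)z+(h_+e^{2i\theta}+h_-e^{-2i\theta})z^*\big]+O(s^2),
\]
where $r$ is real with zero mean. The couplings $h_\pm$ are real-analytic in $k\ne0$, because the unperturbed $\mathcal H$ is positive definite. When $\omega_T(k)=|\nu|$, one of them is resonant, and the mode grows at the rate $s|h_\mp|+O(s^2)$. It remains to show that the couplings do not vanish.

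Take the zone-edge point $k_M=\sqrt\gamma\,(\frac12,0)$. There $\xi=-m\pi/2$, so $R=0$ for all $\theta$. At $\theta=0$ the sums factorize:
\begin{align*}
P&=2\,\vartheta_2(e^{-\gamma/S})\,\vartheta_4(e^{-3\gamma S/4}),\\
Q&=2\,\vartheta_2(e^{-3\gamma S})\,\vartheta_4(e^{-\gamma/4S}).
\end{align*}
As functions of the nome, $\vartheta_2$ increases and $\vartheta_4$ decreases. So $P$ strictly increases with $S$, while $Q$ strictly decreases. Reflection symmetry removes the terms in $\sin2\theta$, and to first order
\begin{align*}
P&=1.404\,(1+1.324\,s\cos2\theta),\\
Q&=0.0645\,(1-4.941\,s\cos2\theta).
\end{align*}
This is a Mathieu problem, with $\omega_T=0.301\,gn$ and
\begin{equation}
|h_\pm|=\tfrac14(1.324+4.941)\,\omega_T=0.47\,gn.\label{rate}
\end{equation}

Join $k_M$ by one straight segment to $k=0$, and by another, avoiding the origin, to a point where $\omega_T=\omega_{\max}$. Along these segments $\omega_T$ takes every value in $(0,\omega_{\max}]$. By analyticity and Eq.~(\ref{rate}), the zeros of $h_\pm$ on them can accumulate only at $k=0$. This proves Result 3.

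At large amplitude no resonance is needed.

\emph{Result 4. For every $S\ge2$ there is a mode that, as $\nu/gn\to0$, is amplified by at least $C_1\exp(C_2\,gn/|\nu|)$ in a single passage through the sheet phase. The positive constants $C_1,C_2$ depend only on $S$.}

Fix a $k$ satisfying Eq.~(\ref{frozen}). On an interval $|\theta|\le\theta_0$, the matrix $\kappa^2J\mathcal H$ has real eigenvalues $\pm\Gamma$, with $\Gamma\ge\Gamma_0>0$, and a smooth eigenbasis. The components $z_\pm$ in that basis satisfy
\[
\frac{d}{dt}\big(|z_+|^2-|z_-|^2\big)\ge(2gn\Gamma_0-C|\nu|)\big(|z_+|^2+|z_-|^2\big).
\]
Starting from $z_-=0$ and integrating over the passage time $2\theta_0/|\nu|$ gives the result.

\textbf{Conclusions}
A vortex lattice withstands an anisotropic strain of any size, provided the strain rotates fast enough relative to it. The lattice then passes through unstable sheets six times per turn and remains stable, as an inverted pendulum does under rapid shaking~\cite{Kapitza}. A slow strain is the destructive one: it resonates with pairs of Tkachenko phonons when weak, and gives the sheets time to buckle when strong. This supplies one mechanism for both the recurring sheets and the loss of order reported in Ref.~\cite{Engels}.

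Our results concern the bulk of a weakly interacting, two-dimensional condensate. The clouds of Ref.~\cite{Engels} were finite, three-dimensional and more strongly interacting, so the comparison with them is qualitative. We have not determined $\nu_c(S)$ at large strain, and Result 2 covers long but finite times on a fixed supercell. The threshold $\omega_{\max}$ and the growth rate $0.47\,gn\ln S$ at $|\nu|=0.30\,gn$ are quantitative predictions for condensates prepared in the lowest Landau level~\cite{Fletcher}.

\end{document}
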